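\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}

\DeclareMathOperator{\cg}{cov.gon}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{setup}[thm]{Set-up}

\begin{document}

\title[Multiplicative bounds via Hilbert functions]{Multiplicative bounds for the covering gonality of complete intersections via Hilbert functions}
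\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\thispagestyle{empty}

This paper gives a short and elementary proof of Chen's multiplicative bounds for measures of irrationality on complete intersections. A single induction treats every dimension and codimension.

Let $X$ be a complex projective variety. Its \textit{degree of irrationality} $\irr(X)$ is the least degree of a dominant rational map $X \dashrightarrow \P^{\dim X}$. Its \textit{covering gonality} $\cg(X)$ is the least $c$ such that a general point of $X$ lies on an irreducible curve whose normalization has gonality $c$. One always has $\irr(X) \geq \cg(X)$, so we will only discuss the second invariant.

Bastianelli, De Poi, Ein, Lazarsfeld, and Ullery \cite{BDELU17} bounded the covering gonality of hypersurfaces by means of the canonical bundle. For a complete intersection of type $(d_{1}, \ldots, d_{e})$ their method gives a bound of the order of $d_{1} + \cdots + d_{e}$. They asked for one of the order of $d_{1} \cdots d_{e}$, as Lazarsfeld had found for curves \cite[Exercise 4.12]{Lazarsfeld97}. Building on work of Stapleton \cite{Stapleton17}, Chen \cite{Chen21} obtained such bounds for a very general complete intersection $X$ in two cases:
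\begin{enumerate}
\item[(i)] if $X$ has dimension $n \geq 2$ and type $(a,b)$ with $a, b \geq 18n/7$, then $\cg(X) \geq \frac{2}{3(n+1)^{2}} \, ab$;
\item[(ii)] there are constants $A(e), B(e) > 0$ such that $\cg(X) \geq B(e) \, d_{1} \cdots d_{e}$ if $X$ is a surface and all $d_{i} \geq A(e)$.
\end{enumerate}
The proofs combine Kawamata--Viehweg vanishing with genus and multiplicity estimates for curves, and (ii) also uses Koll\'{a}r's degenerations. Levinson, Stapleton, and Ullery \cite{LSU23} then treated $\irr(X)$ when $d_{1} \ll \cdots \ll d_{e}$. The general problem was solved by Chen, Church, and Zhao \cite{CCZ24}, who showed that $\cg(X) \geq (1-\epsilon) d_{1} \cdots d_{e}$ for general $X$ of large degrees. They bound the degrees of curves by degenerating stable maps, and then separate points by an Angehrn--Siu argument with multiplier ideals.

Our proof uses no degenerations, no vanishing theorems, and no estimates on the genus or singularities of curves. It needs only the following generality assumption. We say that a complete intersection \textit{has a smooth flag} if it can be defined by forms $F_{1}, \ldots, F_{e}$ of degrees $d_{1} \leq \cdots \leq d_{e}$ such that the scheme $\{ F_{1} = \cdots = F_{j} = 0 \}$ is smooth of codimension $j$ for every $j$. By Bertini's theorem, a general complete intersection of any type has a smooth flag.

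\begin{Lthm}\label{thm:codim2}
Let $X \subset \P^{n+2}$ be a complete intersection of dimension $n \geq 1$ and type $(a,b)$ which has a smooth flag. If $a, b \geq n+2$, then
\[ \cg(X) \geq \frac{ab}{(n+1)(n+2)}. \]
\end{Lthm}

\noindent This implies (i), because $18n/7 \geq n+2$ and $3(n+1) \geq 2(n+2)$ for $n \geq 2$.

\begin{Lthm}\label{thm:general}
Let $X \subset \P^{n+e}$ be a complete intersection of dimension $n \geq 1$ and type $(d_{1}, \ldots, d_{e})$ which has a smooth flag. Then
\[ \cg(X) \geq \frac{d_{1} \cdots d_{e}}{e! \, (n+1)(n+2) \cdots (n+e)}. \]
\end{Lthm}

\noindent Taking $n = 2$ gives (ii) with $A(e) = 1$ and $B(e) = 2/(e! \, (e+2)!)$, which improves on both of the constants in \cite{Chen21}. We do not recover the asymptotically sharp constant of \cite{CCZ24}.

The idea of studying $X$ through curves on a complete intersection of one dimension more is taken from \cite{Stapleton17, Chen21, LSU23, CCZ24}, and the individual tools below are classical. What is added here is to keep track of Hilbert functions, and to feed the hyperplane sections of these curves back into the argument.

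In \S 1, we reduce both theorems to a lower bound for the Hilbert functions of certain finite sets (Theorem~\ref{thm:hilbert}). In \S 2, we compare Hilbert functions of finite sets with those of curves. The induction is carried out in \S 3. All varieties are over $\C$.

\section{Reduction step}

For a closed subset $Z \subset \P^{N}$, let $I_{Z}(t)$ be the space of forms of degree $t$ vanishing on $Z$. The \textit{Hilbert function} $h_{Z}(t)$ is its codimension in the space of all forms of degree $t$. If $\Gamma$ is a nonempty finite set, then $h_{\Gamma}$ is nondecreasing and $1 \leq h_{\Gamma}(t) \leq \# \Gamma$ for $t \geq 0$.

\begin{definition}
A nonempty finite set $\Gamma \subset \P^{N}$ satisfies the \textit{Cayley--Bacharach condition} $\CB(k)$ if, after fixing homogeneous coordinates for its points, there are \textit{nonzero} constants $c_{q}$ such that
\begin{equation}\label{eq:CB}
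\sum_{q \in \Gamma} c_{q} \, G(q) = 0 \qquad \text{for every form $G$ of degree $k$.}
\end{equation}
The condition is vacuous for $k < 0$. In an affine chart containing $\Gamma$, it is a relation of the same shape on all polynomials of degree at most $k$.
\end{definition}

Let $\K \subset \C$ be a countable algebraically closed field, and let $V$ be an irreducible variety defined over $\K$. We call a point or an irreducible curve \textit{generic in $V$} if it lies in $V$, but in no proper closed subset of $V$ defined over $\K$. There are only countably many such subsets. Hence every nonempty open subset of $V$ contains a generic point, and all but countably many points of a generic curve are generic in $V$.

The link with gonality is the following standard fact (compare \cite{BCD14} and \cite[\S 1]{BDELU17}).

\begin{proposition}\label{prop:fibers}
Let $V \subset \P^{N}$ be a smooth irreducible projective variety defined over $\K$, with $\omega_{V} \cong \O_{V}(k)$. Let $C$ be a generic curve in $V$ and let $\varphi$ be a nonconstant rational function on $C$. Then for all but countably many $z \in \C$, the fiber $\varphi^{-1}(z)$ consists of $\deg \varphi$ generic points of $V$ and satisfies $\CB(k)$.
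\end{proposition}

\begin{proof}
The normalization $\nu \colon \widetilde{C} \rightarrow V$ is defined over a finitely generated extension of $\K$. So there are a smooth family of irreducible curves $\cC \rightarrow T$ over a smooth irreducible base and a morphism $f \colon \cC \rightarrow V$, all defined over $\K$, such that $\nu$ is the restriction of $f$ to the fiber over a generic point $\tau \in T$. Since $C$ is generic, $f$ is dominant. Since $\tau$ is generic, its fiber $\widetilde{C}$ meets the open set on which $df$ is surjective. Pick a point $x \in \widetilde{C}$ in this open set with $d\nu_{x} \neq 0$. After replacing $T$ by a general submanifold of dimension $\dim V - 1$ through $\tau$, the map $df_{x}$ is an isomorphism. As $\widetilde{C}$ has trivial normal bundle, the Jacobian of $f$ then gives a nonzero map $\nu^{\ast}\omega_{V} \rightarrow \omega_{\widetilde{C}}$, that is, a nonzero section $\sigma$ of $\omega_{\widetilde{C}} \otimes \nu^{\ast}\O_{V}(-k)$.

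For all but countably many $z$, the fiber $\varphi^{-1}(z) \subset \widetilde{C}$ is reduced, avoids the zeros of $\sigma$, and maps to smooth points of $C$ which are generic in $V$. If $G$ is a form of degree $k$, then the meromorphic $1$-form $G\sigma/(\varphi - z)$ has no poles outside this fiber. Its residue at a point $q$ of the fiber is $c_{q} G(q)$, where $c_{q} \neq 0$ does not depend on $G$. The residue theorem gives \eqref{eq:CB}.
\end{proof}

\begin{setup}\label{setup}
Let $X$ be as in Theorem~\ref{thm:general} and put $N = n+e$. Choose equations $F_{1}, \ldots, F_{e}$ of degrees $d_{1} \leq \cdots \leq d_{e}$ which give a smooth flag
\[ \P^{N} = X_{0} \supset X_{1} \supset \cdots \supset X_{e} = X, \qquad X_{j} = \{ F_{1} = \cdots = F_{j} = 0 \}, \]
and choose $\K$ to contain their coefficients. Each $X_{j}$ is smooth and connected, hence irreducible, and
\[ \omega_{X_{j}} \cong \O_{X_{j}}(k_{j}), \qquad k_{j} = d_{1} + \cdots + d_{j} - N - 1. \]
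Let $\cS_{j}$ be the collection of all nonempty finite sets of generic points of $X_{j}$ which satisfy $\CB(k_{j})$. For $1 \leq j \leq e$, put
\[ s_{j} = \left\lceil \frac{d_{j}}{\dim X_{j-1}} \right\rceil = \left\lceil \frac{d_{j}}{N-j+1} \right\rceil, \]
so that $1 \leq s_{1} \leq \cdots \leq s_{e}$. For $t \geq 0$, let $Q_{j}(t)$ be the number of integer sequences
\[ 0 \leq u_{1} \leq \cdots \leq u_{j} \leq t \qquad \text{with } u_{i} < s_{i} \text{ for all } i, \]
and let $Q_{0}(t) = 1$.
\end{setup}

\begin{thm}\label{thm:hilbert}
In Set-up~\ref{setup}, we have $h_{\Gamma}(t) \geq Q_{j}(t)$ for all $0 \leq j \leq e$, all $\Gamma \in \cS_{j}$, and all integers $t \geq 0$.
\end{thm}

\noindent We postpone the proof to \S 3 and deduce the main results.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Some generic point of $X$ lies on an irreducible curve of gonality $\cg(X)$, and this curve is then generic in $X$. By Proposition~\ref{prop:fibers}, there is a set $\Gamma \in \cS_{e}$ with $\# \Gamma = \cg(X)$.

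Take $t = s_{e} - 1$. There are $s_{1} \cdots s_{e}$ integer sequences $(u_{1}, \ldots, u_{e})$ with $0 \leq u_{i} < s_{i}$. Sorting such a sequence into increasing order preserves these inequalities, since its $i$-th smallest term is at most $\max(u_{1}, \ldots, u_{i}) < s_{i}$. Sorting is at most $e!$-to-one, so Theorem~\ref{thm:hilbert} gives
\begin{equation}\label{eq:count}
h_{\Gamma}(t) \geq Q_{e}(t) \geq \frac{s_{1} \cdots s_{e}}{e!} \geq \frac{d_{1} \cdots d_{e}}{e! \, (n+1) \cdots (n+e)}.
\end{equation}
The theorem follows from $\# \Gamma \geq h_{\Gamma}(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim2}]
Assume $a \leq b$, and keep $\Gamma$ and $t = s_{2} - 1$ from the previous proof. We gain a factor of two from a familiar property of Cayley--Bacharach sets (compare \cite{GKR93}). Since $a \geq n+2$,
\[ 2t \leq (n+1)t \leq b - 1 \leq a + b - n - 3 = k_{2}. \]
In an affine chart containing $\Gamma$, the polynomials of degree at most $t$ restrict to a subspace of $\C^{\Gamma}$ of dimension $h_{\Gamma}(t)$. A product of two of them has degree at most $k_{2}$. By \eqref{eq:CB}, this subspace is therefore isotropic for the nondegenerate bilinear form $\sum_{q} c_{q} v_{q} w_{q}$. Together with \eqref{eq:count}, this yields
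\[ \cg(X) = \# \Gamma \geq 2 h_{\Gamma}(t) \geq \frac{ab}{(n+1)(n+2)}. \qedhere \]
\end{proof}

\begin{remark}
If $d_{1} = \cdots = d_{e}$, then \textit{every} smooth complete intersection $X$ has a smooth flag, so no generality assumption is needed. Indeed, replace the $F_{i}$ by general linear combinations. Then $X_{j}$ is smooth away from $X$ by Bertini's theorem, and along $X$ because the differentials of the equations are independent there.
\end{remark}

The plan for Theorem~\ref{thm:hilbert} is to climb the flag one step at a time. The forms of low degree vanishing on a set $\Gamma \in \cS_{j}$ must also vanish on a curve $C \subset X_{j-1}$. A hyperplane section of $C$ is a fiber of a rational function, so it is again a Cayley--Bacharach set, and its Hilbert function bounds the first differences of $h_{C}$ from below. Each step thus contributes one summation, and these summations produce the product of the degrees.

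\section{Hilbert functions of points and curves on complete intersections}

We start with an interpolation property of isolated zeros of polynomial systems; see \cite{CP99} for more general results of this kind. The proof uses the classical B\'{e}zoutian determinant (see \cite{SS75}). Note that the zero scheme may be nonreduced and may have components of positive dimension.

\begin{lemma}\label{lem:bezoutian}
Suppose that $\Gamma \subset \P^{N}$ satisfies $\CB(k)$. Let $f_{1}, \ldots, f_{N}$ be forms of positive degrees $a_{1}, \ldots, a_{N}$ which vanish on $\Gamma$. If $\sum (a_{i} - 1) \leq k$, then no point of $\Gamma$ is isolated in $\{ f_{1} = \cdots = f_{N} = 0 \}$.
\end{lemma}

\begin{proof}
Pass to an affine chart $\C^{N}$ containing $\Gamma$. In two sets of variables $x$ and $y$, write
\[ f_{i}(y) - f_{i}(x) = \sum_{j=1}^{N} b_{ij}(x,y) (y_{j} - x_{j}), \qquad \deg b_{ij} \leq a_{i} - 1. \]
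The polynomial $\Delta(x,y) = \det (b_{ij})$ has degree at most $k$, so \eqref{eq:CB} gives
\begin{equation}\label{eq:sum}
\sum_{q \in \Gamma} c_{q} \, \Delta(q, y) = 0 \qquad \text{in } \C[y].
\end{equation}
Moreover, for every $q \in \Gamma$ we have
\begin{equation}\label{eq:matrix}
f_{i}(y) = \sum_{j=1}^{N} b_{ij}(q,y) (y_{j} - q_{j}).
\end{equation}
Suppose that $p \in \Gamma$ is an isolated zero. Let $(R, \m)$ be the localization of $\C[y]$ at $p$, and let $J = (f_{1}, \ldots, f_{N}) \subset R$, an $\m$-primary ideal. By \eqref{eq:matrix} and Cramer's rule, $(y_{j} - q_{j}) \Delta(q,y) \in J$ for all $j$. If $q \neq p$, then some $y_{j} - q_{j}$ is a unit in $R$, so $\Delta(q,y) \in J$. Now \eqref{eq:sum} shows that $\Delta(p,y) \in J$ as well.

This contradicts a well-known lemma of Wiebe \cite{Wiebe69}, whose proof we recall. The ideals $J$ and $\m$ are generated by the regular sequences $(f_{i})$ and $(y_{j} - p_{j})$. By \eqref{eq:matrix}, the exterior powers of the matrix $(b_{ij}(p,y))$ lift the surjection $R/J \rightarrow R/\m$ to a map of Koszul resolutions. Hence the induced map
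\[ R/\m \cong \Ext^{N}_{R}(R/\m, R) \longrightarrow \Ext^{N}_{R}(R/J, R) \cong R/J \]
sends $1$ to $\Delta(p,y)$. Its kernel is a quotient of $\Ext^{N-1}_{R}(\m/J, R)$, which is zero because $\m/J$ has finite length and $R$ has depth $N$. Thus $\Delta(p,y) \notin J$.
\end{proof}

This allows us to pass from finite sets to curves.

\begin{proposition}\label{prop:curve}
In Set-up~\ref{setup}, let $\Gamma \in \cS_{j}$ with $j \geq 1$, let $p \in \Gamma$, and let $t$ be an integer with $1 \leq t < s_{j}$. Then there is an irreducible curve $C \subset X_{j-1}$ through $p$ with $h_{\Gamma}(t) \geq h_{C}(t)$.
\end{proposition}

\begin{proof}
Put $m = \dim X_{j-1} = N - j + 1$, so that $mt \leq d_{j} - 1$. Let $Z \subset X_{j-1}$ be the common zero locus of $I_{\Gamma}(t)$, and suppose that $p$ is isolated in $Z$. Then we can choose $g_{1}, \ldots, g_{m} \in I_{\Gamma}(t)$ one after another, each cutting down the dimension at $p$ by one, so that $p$ is an isolated zero of the $N$ forms $F_{1}, \ldots, F_{j-1}, g_{1}, \ldots, g_{m}$. These forms vanish on $\Gamma$, and
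\[ \sum_{i < j} (d_{i} - 1) + m(t-1) = \sum_{i<j} d_{i} + mt - N \leq k_{j}. \]
This contradicts Lemma~\ref{lem:bezoutian}. Hence $Z$ contains an irreducible curve $C$ through $p$, and $I_{\Gamma}(t) \subset I_{C}(t)$.
\end{proof}

To return from curves to finite sets, we use the inequality behind Castelnuovo's genus bound (see \cite{Harris80}).

\begin{lemma}\label{lem:castelnuovo}
Let $C \subset \P^{N}$ be an irreducible curve, let $\ell$ be a linear form which does not vanish identically on $C$, and let $\Gamma' \subset C \cap \{ \ell = 0 \}$. Then
\[ h_{C}(t) \geq \sum_{u=0}^{t} h_{\Gamma'}(u). \]
\end{lemma}

\begin{proof}
Multiplication by $\ell$ is injective on the homogeneous coordinate ring of $C$, and its cokernel surjects onto the coordinate ring of $\Gamma'$. So $h_{C}(u) - h_{C}(u-1) \geq h_{\Gamma'}(u)$ for all $u \geq 0$, where $h_{C}(-1) = 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hilbert}}

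We argue by induction on $j$. If $j = 0$ or $t = 0$, then $Q_{j}(t) = 1$ and there is nothing to prove. Let $j \geq 1$. Since $Q_{j}(t)$ is constant for $t \geq s_{j} - 1$ and $h_{\Gamma}$ is nondecreasing, we may assume that $1 \leq t < s_{j}$. Having fixed $t$, it is enough to treat a set $\Gamma \in \cS_{j}$ for which $h_{\Gamma}(t)$ is \textit{minimal}.

Choose $p \in \Gamma$, and let $C \subset X_{j-1}$ be the curve through $p$ given by Proposition~\ref{prop:curve}. Let $W \subset X_{j-1}$ be the smallest closed subset defined over $\K$ which contains $C$. It is irreducible, because $C$ is irreducible and $\K$ is algebraically closed. It contains $X_{j}$, because it contains the generic point $p$ of $X_{j}$. As $X_{j}$ is a divisor in $X_{j-1}$, it follows that
\[ W = X_{i} \qquad \text{with } i = j-1 \text{ or } i = j. \]
(The same dichotomy is used in the proof of \cite[Theorem A]{LSU23}.) By construction, $C$ is generic in $X_{i}$.

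Now apply Proposition~\ref{prop:fibers} to $C \subset X_{i}$ and to a ratio of linear forms $\varphi = \ell_{1}/\ell_{0}$ which is nonconstant on $C$. We obtain a fiber $\Gamma' = \varphi^{-1}(z)$ which belongs to $\cS_{i}$ and lies in the hyperplane $\ell_{1} - z \ell_{0} = 0$. Proposition~\ref{prop:curve} and Lemma~\ref{lem:castelnuovo} give
\[ h_{\Gamma}(t) \geq h_{C}(t) \geq \sum_{u=0}^{t} h_{\Gamma'}(u). \]
Since $t \geq 1$, we have in particular $h_{\Gamma}(t) > h_{\Gamma'}(t)$. By minimality $\Gamma' \notin \cS_{j}$, and therefore $i = j-1$. The induction hypothesis now applies to $\Gamma'$, and
\[ h_{\Gamma}(t) \geq \sum_{u=0}^{t} Q_{j-1}(u) = Q_{j}(t). \]
For the last equality, group the sequences counted by $Q_{j}(t)$ according to their last term $u_{j} = u$, which can take any value in $\{ 0, \ldots, t \}$ because $t < s_{j}$. \qed

\begin{thebibliography}{99}

\bibitem{BCD14}
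F.~Bastianelli, R.~Cortini, and P.~De~Poi, \textit{The gonality theorem of Noether for hypersurfaces}, J. Algebraic Geom., 23 (2014), pp.~313--339.

\bibitem{BDELU17}
F.~Bastianelli, P.~De~Poi, L.~Ein, R.~Lazarsfeld, and B.~Ullery, \textit{Measures of irrationality for hypersurfaces of large degree}, Compos. Math., 153 (2017), pp.~2368--2393.

\bibitem{CP99}
M.~Chardin and P.~Philippon, \textit{R\'{e}gularit\'{e} et interpolation}, J. Algebraic Geom., 8 (1999), pp.~471--481.

\bibitem{Chen21}
N.~Chen, \textit{Multiplicative bounds for measures of irrationality on complete intersections}, arXiv:2111.05549 (2021).

\bibitem{CCZ24}
N.~Chen, B.~Church, and J.~Zhao, \textit{Curves on complete intersections and measures of irrationality}, with an appendix by M.~Swaminathan, arXiv:2406.12101 (2024).

\bibitem{GKR93}
A.~V. Geramita, M.~Kreuzer, and L.~Robbiano, \textit{Cayley--Bacharach schemes and their canonical modules}, Trans. Amer. Math. Soc., 339 (1993), pp.~163--189.

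\bibitem{Harris80}
J.~Harris, \textit{The genus of space curves}, Math. Ann., 249 (1980), pp.~191--204.

\bibitem{Lazarsfeld97}
R.~Lazarsfeld, \textit{Lectures on linear series}, in Complex algebraic geometry (Park City, UT, 1993), IAS/Park City Math. Ser., vol.~3, Amer. Math. Soc., 1997, pp.~161--219.

\bibitem{LSU23}
J.~Levinson, D.~Stapleton, and B.~Ullery, \textit{Minimal degree fibrations in curves and the asymptotic degree of irrationality of divisors}, arXiv:2304.09963 (2023).

\bibitem{SS75}
G.~Scheja and U.~Storch, \textit{\"{U}ber Spurfunktionen bei vollst\"{a}ndigen Durchschnitten}, J. Reine Angew. Math., 278/279 (1975), pp.~174--190.

\bibitem{Stapleton17}
D.~Stapleton, \textit{The degree of irrationality of very general hypersurfaces in some homogeneous spaces}, Ph.D. thesis, Stony Brook University, 2017.

\bibitem{Wiebe69}
H.~Wiebe, \textit{\"{U}ber homologische Invarianten lokaler Ringe}, Math. Ann., 179 (1969), pp.~257--274.

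\end{thebibliography}

\end{document}
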